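\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Sep}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\osc}{osc}

\title[The Hyperbolic Metric of an Alternating Link]{Reading the Hyperbolic Metric of an Alternating Link from Its Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an alternating link whose diagram is polyhedral, has regions of bounded size, and grows subexponentially. We give a formula, in terms of the diagram, for the hyperbolic distance between any two lifts of crossing arcs to the universal cover of $S^3\setminus L$. It is accurate up to constants that do not depend on the number of crossings. Within one checkerboard polyhedron, it says that hyperbolic distance is comparable to electrical resistance in the diagram. It follows that the checkerboard surfaces of these links are uniformly quasi-Fuchsian, that their systoles are bounded below, and that each cusp is uniformly bilipschitz to its tiling by squares. Without the growth condition, the same results hold with constants that depend only on the largest region and the longest crossing arc.
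\end{abstract}

\maketitle

\section{Introduction and Statement of Theorems}

By Mostow--Prasad rigidity, the hyperbolic metric on a link complement is determined by any diagram of the link. For alternating links, one can see from the diagram whether this metric exists. Menasco \cite{menasco} proved this in $S^3$, and Adams et al.\ \cite{small18} proved it in thickened closed surfaces. Howie and Purcell \cite{hp} treated closed projection surfaces in more general manifolds, and Adams and Chen \cite{ac} treated projection surfaces with boundary. These proofs exclude essential spheres, disks, tori and annuli and then apply Thurston's theorem, so they do not describe the metric. Adams and Chen end by asking for geometric estimates in terms of the diagram. In $S^3$ such estimates are known for certain numbers, notably the volume \cite{lackenby, ckp} and the cusp volume of a knot \cite{lp}.

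Here we ask for the metric itself, for links in $S^3$. Combinatorial models of hyperbolic metrics were built by Minsky and by Brock, Canary and Minsky for surface groups \cite{minsky, bcm}, and by Brock, Minsky, Namazi and Souto for gluings of manifolds from a finite list \cite{bmns}. Their constants depend on the surface or on the list. Drilling theorems \cite{fps} apply to links whose twist regions are long in terms of their number, and $2$-bridge links have explicit geometric triangulations \cite{gueritaud}. None of these methods gives uniform information about a large woven diagram, which has no twisting and may contain arbitrarily large square grids. We give a model for such links.

Throughout, $\pi(L)$ is a connected alternating diagram of a link $L$ on $S^2$. We view it as a $4$-valent graph, and speak of its \textit{crossings}, \textit{segments} and \textit{regions}.

\begin{definition}\label{defn-polyhedral}
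The diagram $\pi(L)$ is \textit{polyhedral} if
\begin{enumerate}[label=(\roman*)]
\item every region has at least three sides;
\item no two regions share more than one segment;
\item any cycle of four distinct regions, each sharing a segment with the next, consists of the four regions around a crossing.
\end{enumerate}
\end{definition}

This holds whenever the Tait graph is the $1$-skeleton of a convex polyhedron. By \cite{menasco}, a link with a polyhedral diagram is hyperbolic. We write $M=S^3\setminus L=\HH^3/\Gamma$.

\begin{definition}\label{defn-type}
Let $k$ and $N$ be positive integers. A polyhedral diagram has \textit{type} $(k,N)$ if every region has at most $k$ sides, and every ball of radius $kN$ in the graph $\pi(L)$ contains fewer than $(4/3)^N$ crossings.
\end{definition}

Any family of polyhedral diagrams with bounded regions and uniformly subexponential growth has a single type. For example, all polyhedral diagrams whose regions are triangles and quadrilaterals have a single type. Indeed, replacing each crossing by a unit square gives a sphere of nonnegative curvature, so balls grow at most quadratically. This family includes the links whose Tait graph is the surface of a box of any size, divided into unit squares.

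Menasco \cite{menasco-poly} cut $M$ along its two checkerboard surfaces into two topological ideal polyhedra, each with the combinatorics of $\pi(L)$; see also \cite{lackenby}. These lift to a tiling of the universal cover. The words \textit{polyhedron}, \textit{face}, \textit{edge} and \textit{vertex} refer to the cells of this tiling, and all vertices are ideal. Each edge $e$ covers the crossing arc at a crossing $c_e$. When a polyhedron containing $e$ is identified with the diagram, $e$ is a segment with one end at $c_e$. The edges ending at a given vertex form a square grid $\ZZ^2$, in which two edges are neighbors if they are consecutive sides of a face.

Regard each segment of $\pi(L)$ as a unit resistor. The \textit{effective resistance} between crossings $a$ and $b$ is
\[
\Res(a,b)=\sup_\phi \frac{(\phi(a)-\phi(b))^2}{E(\phi)},\qquad E(\phi)=\sum_{\text{segments } uv}(\phi(u)-\phi(v))^2,
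\]
where $\phi$ ranges over the nonconstant real functions on the crossings.

\begin{definition}\label{defn-model}
The \textit{model graph} has one node for each edge of the tiling. Distinct nodes $e$ and $e'$ are joined
\begin{enumerate}[label=(\roman*)]
\item by an arc of length $1+\Res(c_e,c_{e'})$ if they lie in a common polyhedron;
\item by an arc of length $1+\log n$ if they end at a common vertex and are $n$ steps apart in its grid.
\end{enumerate}
We denote its path metric by $\rho$.
\end{definition}

The metric $\rho$ is defined from the diagram alone. On the geometric side, each vertex $v$ is a parabolic fixed point of $\Gamma$. Let $H_v$ be the horoball at $v$ on whose boundary the meridian has length $1$. These horoballs have disjoint interiors by Shimizu's lemma. For an edge $e$ with ends $v$ and $w$, let $\bar e$ be the geodesic from $v$ to $w$. The \textit{length} of $e$ is $d(H_v,H_w)$, and its \textit{midpoint} $x_e$ is the point of $\bar e$ halfway between $H_v$ and $H_w$.

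\subsection{A distance formula} Our main result compares the two metrics.

\begin{theorem}\label{thm-main}
For all $k$ and $N$ there is a constant $K$ such that the following hold for every link with a polyhedral alternating diagram of type $(k,N)$.
\begin{enumerate}[label=(\roman*)]
\item For any two edges $e$ and $e'$,
\[ K^{-1}\rho(e,e')-K\ \le\ d(x_e,x_{e'})\ \le\ K\rho(e,e'). \]
\item If $e$ and $e'$ lie in a common polyhedron, then
\[ K^{-1}\bigl(1+\Res(c_e,c_{e'})\bigr)\ \le\ 1+d(x_e,x_{e'})\ \le\ K\bigl(1+\Res(c_e,c_{e'})\bigr). \]
\end{enumerate}
\end{theorem}

In particular, the translation length of every $\gamma\in\Gamma$ is within a factor $K$ of its stable translation length on the model graph. So the diagram gives the length of every closed geodesic up to a fixed factor. We also obtain the following.

\begin{corollary}\label{cor-main}
For all $k$ and $N$ there is a constant $K$ such that, for every link as in Theorem~\ref{thm-main}:
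\begin{enumerate}[label=(\roman*)]
\item the limit sets of both checkerboard surfaces are $K$-quasicircles;
\item every closed geodesic in $M$ has length at least $1/K$;
\item each cusp torus, normalized so that its meridian has length $1$, is the image under a $K$-bilipschitz affine map of the flat torus in which each vertex link of the two polyhedra is a unit square.
\end{enumerate}
\end{corollary}

Adams \cite{adams-qf} proved that checkerboard surfaces of hyperbolic alternating links are quasi-Fuchsian; see also \cite{fkp}. Part (i) makes this uniform. Part (iii) estimates the area and shape of each separate cusp of a link. For knots, the area estimate is due to Lackenby and Purcell \cite{lp}, who need no bound on the type.

Some bound on the regions is necessary. The closures of the braids $(\sigma_1\sigma_2^{-1})^n$ have polyhedral diagrams of linear growth with two $n$-sided regions, and their braid axes are geodesics whose lengths tend to zero.

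\subsection{Dropping the growth condition} Theorem~\ref{thm-main} and Corollary~\ref{cor-main} follow from two independent results. The first makes no assumption about growth. It says that once the regions are bounded, a single length controls the whole metric.

\begin{theorem}\label{thm-model}
Let $\pi(L)$ be polyhedral. Suppose every region has at most $k$ sides and every edge has length at most $\ell$. Then the conclusions of Theorem~\ref{thm-main} and Corollary~\ref{cor-main} hold with $K$ depending only on $k$ and $\ell$.
\end{theorem}

\begin{proposition}\label{prop-arcs}
If $\pi(L)$ is polyhedral of type $(k,N)$, then the lengths of its edges are bounded in terms of $k$ and $N$.
\end{proposition}

On the basis of experiments \cite{tt}, Thistlethwaite conjectured that crossing arcs of alternating knots have universally bounded length; see \cite[\S1.6]{lp}. By Theorem~\ref{thm-model}, any such bound for polyhedral links removes the growth condition from all of our results. We do not prove a universal bound here.

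\subsection{Organization and further directions}
In Section~\ref{section-walls} we study the lifts of the checkerboard surfaces and their limit curves. A meridian moves each limit curve through its fixed point to the next one, and we use this to assign to the vertices disjoint subsets of the sphere of definite area. In Section~\ref{section-model} we prove the distance formula of Theorem~\ref{thm-model}. The main step is Proposition~\ref{prop-ring}: a thin ring around one limit curve would contain a much thinner ring around another, so no ring is thin. The passage from there to resistance follows the length--area method used for circle packings by He and Schramm \cite{hs} and by Jonasson and Schramm \cite{js}. Luo and Zhang \cite{lz} used discrete extremal length to obtain uniform bounds for reflection groups, where the limit curves are round circles.

In Section~\ref{section-arcs} we prove Proposition~\ref{prop-arcs}. The argument is a local, finite version of the degeneration arguments of Thurston \cite{thurston} and Morgan and Shalen \cite{ms}. In Section~\ref{section-apps} we deduce the three statements of Corollary~\ref{cor-main} and discuss the diagrams that are not covered.

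\section{Walls and Limit Curves}\label{section-walls}

From now on $\pi(L)$ is polyhedral and its regions have at most $k$ sides. Color the faces black and white according to the checkerboard coloring. Every statement about one color also holds for the other.

Four polyhedra meet along each edge, and the four faces there alternate in color. So the complex dual to the tiling is a square complex. The link of each $0$-cell is the dual graph of $\pi(L)$, which is simple and bipartite, so the complex is $\mathrm{CAT}(0)$; compare \cite{ar}. Its hyperplanes correspond to the lifts of the checkerboard surfaces, which we call \textit{walls}. A \textit{gallery} is a sequence of polyhedra, each sharing a face with the next. We use the following standard facts about hyperplanes \cite{sageev}.
\begin{enumerate}[label=(W\arabic*)]
\item A wall is a plane made of faces glued in the pattern of a tree. It divides $\HH^3$ into two closed \textit{sides}. Distinct walls of one color are disjoint. A black wall and a white wall are disjoint or meet in one edge.
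\item Distinct faces of a polyhedron lie in distinct walls, and these walls meet only if the faces share an edge.
\item A shortest gallery between two polyhedra crosses exactly the walls that separate them, once each. The polyhedra with a face on a given wall span a convex subcomplex.
\end{enumerate}

The polyhedra at a vertex $v$ span a locally convex subcomplex, hence a convex one. So distinct lines of the grid at $v$ lie in distinct walls. We number the black walls and the white walls through $v$ consecutively, and write $(i,j)$ for the edge in which black wall $i$ meets white wall $j$. A meridian crosses each checkerboard surface once, so we may choose the numbering so that the meridian at $v$ acts by
\begin{equation}\label{eq-meridian}
(i,j)\longmapsto(i+1,j+1).
\end{equation}

The black walls cut $\HH^3$ into \textit{chambers}. Let $T$ be the tree with a node for each chamber and an arc of length $1$ for each black wall. The black walls through $v$ form a line $T_v$ in $T$.

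\begin{lemma}\label{lemma-two-walls}
Let $\Pi$ and $\Pi'$ be distinct walls of the same color.
\begin{enumerate}[label=(\alph*)]
\item They share at most one vertex.
\item If they share a vertex $v$, then every wall meeting both passes through $v$.
\item If they share no vertex, then at most one wall meets both.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose regions $F$ and $F'$ are opposite at a crossing, and let $G_1$ and $G_2$ be the other two regions there. Then no third region shares a segment with both $F$ and $F'$, and $F$ and $F'$ are opposite at no other crossing. For otherwise Definition~\ref{defn-polyhedral}(iii) gives a second crossing at which $F$, $G_1$ and $F'$ meet, and by (ii) the region $G_1$ is a bigon.

Say $\Pi$ and $\Pi'$ are black, and assume first that they bound a common chamber $Z$. The polyhedra of $Z$ are glued along white faces in the pattern of a tree. Those with a face on $\Pi$ form a subtree, as do those with a face on $\Pi'$. Let $S$ be the intersection of these subtrees. The arcs of $S$ correspond to the white walls that meet both $\Pi$ and $\Pi'$.

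If $\Pi$ and $\Pi'$ share a vertex $v$, then the polyhedra of $Z$ at $v$ form a line in $S$. By the first paragraph, $S$ has no other arcs at these polyhedra, so $S$ is this line. This proves (b). A second common vertex would give the same line, and hence two faces of one polyhedron that are opposite at two vertices. This proves (a). If $S$ has two arcs, then it has two adjacent arcs. These give a cycle of four faces in one polyhedron, and so a common vertex of $\Pi$ and $\Pi'$. This proves (c).

In general, let $\Pi=\Pi_0,\Pi_1,\dots,\Pi_n=\Pi'$ be the path in $T$. A vertex of both $\Pi$ and $\Pi'$ lies on every $\Pi_i$, and a wall meeting both meets every $\Pi_i$. So (a) and (b) follow from the case of $\Pi_0$ and $\Pi_1$. Suppose distinct walls $W$ and $W'$ meet both $\Pi$ and $\Pi'$. Then each pair $\Pi_i,\Pi_{i+1}$ shares a vertex, which lies on $W$ and $W'$. By (a) applied to $W$ and $W'$, these vertices are all equal. This proves (c).
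\end{proof}

We note two consequences. By (a), an edge is determined by its two ends. By (b), if two edges of a wall have no common end, then the other two walls through these edges share no vertex.

By \cite{adams-qf, fkp}, the stabilizer of a wall $\Pi$ is quasi-Fuchsian with no accidental parabolics. So its limit set is a Jordan curve $\Lambda_\Pi\subset S^2=\partial\HH^3$ of area zero, in which the vertices of $\Pi$ are dense. We call it the \textit{limit curve} of $\Pi$, and write $\hull(\Pi)$ for its convex hull in $\HH^3$. Each side $U$ of $\Pi$ limits on one of the two closed disks bounded by $\Lambda_\Pi$, which we denote by $D(U)$. This disk contains the vertices of all polyhedra in $U$. Nested sides have nested disks, and disjoint sides have disks with disjoint interiors.

If $F$ is a face of a polyhedron $P$, let $\Lambda_F$ be the limit curve of the wall through $F$, and let $D_F$ be the disk of the side of that wall away from $P$.

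\begin{lemma}\label{lemma-disks}
The disks $D_F$ of the faces of $P$ cover $S^2$. If $F$ and $F'$ share no edge, then $D_F\cap D_{F'}$ is countable.
\end{lemma}

\begin{proof}
The union of the disks is closed and contains every vertex, so it is $S^2$. If $F$ and $F'$ share no edge, their walls are disjoint, so $D_F\cap D_{F'}=\Lambda_F\cap\Lambda_{F'}$. Susskind and Swarup \cite{ss} proved that the limit sets of two geometrically finite subgroups of a Kleinian group meet only in parabolic fixed points and in limit points of the intersection of the subgroups. So it suffices to show that the group preserving both walls is elementary.

Suppose the walls have the same color. If they share a vertex, the group fixes it. If not, the group preserves the subtree $S$ above, which is finite and nonempty. Now suppose the colors differ. The polyhedra with a face on each wall span a convex subcomplex. A face between two of them would lie in one wall and meet the other. So $P$ is the only such polyhedron, and the group is trivial.
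\end{proof}

For $o\in\HH^3$, identify $S^2$ with the unit sphere in the ball model centered at $o$. Write $|\xi-\xi'|_o$ for chordal distance, $\diam_o$ for chordal diameter, and $\mu_o$ for area, normalized to have total mass $1$. The \textit{chordal length} of an edge is the chordal distance between its ends. A geodesic of chordal length $\delta$ lies at distance $\cosh^{-1}(2/\delta)$ from $o$.

Let $\beta_v(o)$ be the signed distance from $o$ to $\partial H_v$, negative inside $H_v$, and put
\[ r_o(v)=\min\{1,e^{-\beta_v(o)}\}=e^{-d(o,H_v)}. \]
For distinct vertices $v$ and $w$ and any $o$, we have the standard formula
\begin{equation}\label{eq-busemann}
d(H_v,H_w)=\beta_v(o)+\beta_w(o)+2\log\bigl(|v-w|_o/2\bigr).
\end{equation}
In particular, if $v$ and $w$ are the ends of an edge of length at most $\ell$, then
\begin{equation}\label{eq-edge}
|v-w|_o\le 2e^{\ell/2}\max\{r_o(v),r_o(w)\}.
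\end{equation}
By \textit{coordinates at $v$} we mean upper half-space coordinates in which $v=\infty$ and the meridian is $z\mapsto z+1$. Then $\partial H_v$ is at height $1$.

Each chamber on $T_v$ lies between two consecutive black walls through $v$. Its \textit{strip} is the complement in $S^2$ of the disks on the far sides of these two walls. The strips at $v$ are disjoint, and the meridian takes each one to the next.

\begin{lemma}\label{lemma-strips}
There is a universal constant $C_0$ such that if $X$ is the complement in $S^2$ of at most five strips at $v$, then $r_o(v)^2\le C_0\,\mu_o(X)$ for all $o$.
\end{lemma}

\begin{proof}
Use coordinates at $v$, and let $o=(z_0,t)$, so that $r_o(v)=\min\{1,t\}$. A strip is disjoint from its nonzero integer translates, so it meets each horizontal line in a set of length at most $1$. Hence $X$ contains at least half the area of the square with center $z_0$ and horizontal and vertical sides of length $10\max\{1,t\}$. The density of $\mu_o$ is $t^2/\bigl(\pi(t^2+|z-z_0|^2)^2\bigr)$. Integrating over this part of the square gives $\mu_o(X)\ge 50\,r_o(v)^2/(51^2\pi)$.
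\end{proof}

\begin{definition}
Let $\Pi$ be a wall. Take two walls of the same color as $\Pi$, each sharing no vertex with $\Pi$, and let $U$ and $U'$ be their sides away from $\Pi$. We call $S^2\setminus(D(U)\cup D(U'))$ a \textit{ring around} $\Pi$.

A \textit{chain} is a sequence $W_1,\dots,W_m$ of walls of one color, no two sharing a vertex, in which $W_i$ separates $W_{i-1}$ from $W_{i+1}$. For $1<i<m$, the walls $W_{i-1}$ and $W_{i+1}$ define a ring $R_i$ around $W_i$. The rings $R_i$ with $i$ even are pairwise disjoint.
\end{definition}

\begin{lemma}\label{lemma-packing}
Let $o\in\HH^3$.
\begin{enumerate}[label=(\alph*)]
\item The sum of $r_o(v)^2$ over all vertices $v$ of a chamber is at most $C_0$.
\item If $R$ is a ring around $\Pi$, then the sum of $r_o(v)^2$ over all vertices $v$ of $\Pi$ is at most $C_0\,\mu_o(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a vertex of a chamber $Z$, so that $T_v$ passes through $Z$. Let $X_v$ be the complement of the strips of $Z$ and of its two neighbors on $T_v$. Up to area zero, $X_v$ consists of two disks. They lie beyond the second walls that one meets on leaving $Z$ along $T_v$ in the two directions. If one of these walls arose in the same way from another vertex $w$ of $Z$, then $T_v$ and $T_w$ would share two walls, contrary to Lemma~\ref{lemma-two-walls}(a). Distinct walls at the same distance from $Z$ in $T$ have disjoint far sides. So the sets $X_v$ are disjoint up to area zero, and (a) follows from Lemma~\ref{lemma-strips}.

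For (b), take $Z$ adjacent to $\Pi$, and let $U$ and $U'$ define $R$. If $v$ is a vertex of $\Pi$, then $T_v$ does not contain the wall $\partial U$. So $U$ lies between two consecutive walls of $T_v$, and the interior of $D(U)$ lies in one strip at $v$. The same holds for $U'$. Remove these two strips from $X_v$. The remaining sets are disjoint and lie in $R$, up to area zero, and Lemma~\ref{lemma-strips} still applies to them.
\end{proof}

The last lemma of this section produces long chains from short edges.

\begin{lemma}\label{lemma-chain}
Let $\delta=\diam_o\Lambda_\Pi$, and suppose every edge of $\Pi$ has chordal length at most $\delta/20$. Then for some $n$ there are
\begin{enumerate}[label=(\alph*)]
\item an embedded path of $n$ edges in $\Pi$ whose ends are at chordal distance at least $2\delta/5$, and
\item a chain of at least $n/(k+1)-1$ walls crossing $\Pi$, each with a limit curve of chordal diameter at least $\delta/10$.
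\end{enumerate}
\end{lemma}

\begin{proof}
Choose two vertices of $\Pi$ at chordal distance at least $9\delta/10$, and join them by a path $v_0,\dots,v_t$ in $\Pi$ with as few edges as possible. Let $p$ be the first index with $|v_p-v_0|_o\ge\delta/5$, and let $q$ be the last with $|v_q-v_t|_o\ge\delta/5$. Both distances are at most $\delta/4$. So $p<q$ and $|v_p-v_q|_o\ge2\delta/5$. This gives (a) with $n=q-p$.

Follow the path in the tree of faces of $\Pi$ from a face at $v_0$ to a face at $v_t$, and list the edges it crosses. For such an edge $e$, let $f(e)$ be the least number of edges in a path in $\Pi$ from $v_0$ to an end of $e$. Along the list, $f$ starts at a value at most $k$, changes by at most $k$ at each step, and finishes at a value at least $t-k$. For each integer $s\ge0$ with $(s+1)(k+1)<n$, take the first edge $e_s$ in the list with $f(e_s)>p+s(k+1)$. Then
\[ p+s(k+1)<f(e_s)\le p+s(k+1)+k. \]
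The ends of $e_s$ are $f(e_s)$ or $f(e_s)+1$ edges from $v_0$. So the edges $e_s$ have no common ends, and the other walls $W_s$ through them form a chain of the required length.

Moreover, the paths $v_0,\dots,v_p$ and $v_q,\dots,v_t$ avoid the ends of $e_s$, so they lie on opposite sides of $W_s$. Thus both disks bounded by $\Lambda_{W_s}$ have diameter at least $\delta/5$. A Jordan curve of diameter $\varepsilon<1$ bounds a disk of diameter at most $2\varepsilon$, so $\diam_o\Lambda_{W_s}\ge\delta/10$.
\end{proof}

\section{Proof of the Distance Formula in Theorem \ref{thm-model}}\label{section-model}

In this section every edge has length at most $\ell$. The letter $C$ denotes a positive constant that depends only on $k$ and $\ell$ and may change from line to line. A constant $C(t)$ may also depend on $t$.

\begin{proposition}\label{prop-ring}
If $R$ is a ring around a wall $\Pi$, then $(\diam_o\Lambda_\Pi)^2\le C\mu_o(R)$ for all $o\in\HH^3$.
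\end{proposition}

\begin{proof}
Let $\theta$ be the supremum of $(\diam_o\Lambda_\Pi)^2/\mu_o(R)$ over all points $o$, all walls $\Pi$ of either color, and all rings $R$ around $\Pi$.

We first check that $\theta$ is finite. By geometric finiteness, every point of $\hull(\Pi)$ is within a distance depending only on $L$ of the horoball at some vertex of $\Pi$. If $\delta=\diam_o\Lambda_\Pi$, then $\hull(\Pi)$ passes within $\log(4/\delta)$ of $o$. So some vertex $v$ of $\Pi$ has $r_o(v)\ge\varepsilon_L\delta$, where $\varepsilon_L>0$ depends only on $L$. Lemma~\ref{lemma-packing}(b) now gives $\theta<\infty$.

Choose $o$, $\Pi$ and $R$ so that $\delta=\diam_o\Lambda_\Pi$ and $A=\mu_o(R)$ satisfy $\delta^2/A\ge\theta/2$. By \eqref{eq-edge} and Lemma~\ref{lemma-packing}(b), the squared chordal lengths of the edges in any embedded path in $\Pi$ have sum at most $CA$. If some edge of $\Pi$ has chordal length greater than $\delta/20$, then $\theta\le C$ and we are done. Otherwise Lemma~\ref{lemma-chain} gives a path of $n$ edges and a chain $W_1,\dots,W_m$. By the Cauchy--Schwarz inequality, $(2\delta/5)^2\le CAn$. Hence
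\begin{equation}\label{eq-theta}
\theta\le Cn\le C(m+1).
\end{equation}

It remains to bound $m$, and we may assume $m>10$. Let $U$ and $U'$ be the sides that define $R$. Each $W_i$ crosses $\Pi$, so if it meets $U$ then it meets $\partial U$. By Lemma~\ref{lemma-two-walls}(c), this happens for at most one $i$. Since $U$ is connected, for all but at most two even values of $i$ it lies beyond $W_{i-1}$ or beyond $W_{i+1}$, as seen from $W_i$. For those $i$, the disk $D(U)$ misses the ring $R_i$. The same holds for $U'$. So $R$ contains at least $m/2-5$ of the disjoint rings $R_i$, and one of these has area at most $A/(m/2-5)$. Applying the definition of $\theta$ to that ring gives
\[ \theta\ \ge\ \frac{(\delta/10)^2\,(m/2-5)}{A}\ \ge\ \frac{\theta}{200}\,(m/2-5). \]
Thus $m\le410$, and $\theta\le C$ by \eqref{eq-theta}.
\end{proof}

\begin{corollary}\label{cor-convex}
Let $\Pi$ be a wall.
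\begin{enumerate}[label=(\alph*)]
\item Every point of $\hull(\Pi)$ is within $C$ of $\bar e$ for some edge $e$ of $\Pi$.
\item For every $o$ there is a vertex $v$ of $\Pi$ with $\diam_o\Lambda_\Pi\le Cr_o(v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $o\in\hull(\Pi)$. Then $\Lambda_\Pi$ lies in no open hemisphere, so $\diam_o\Lambda_\Pi\ge1$. Suppose all edges of $\Pi$ have chordal length at most $\varepsilon\le1/20$. Lemma~\ref{lemma-chain} gives a chain of $m\ge 2/(5\varepsilon(k+1))-1$ walls whose limit curves have diameter at least $1/10$. By Proposition~\ref{prop-ring}, each of its rings has area at least $1/C$. The even rings are disjoint, so $m\le C$ and $\varepsilon\ge1/C$. Thus some edge of $\Pi$ has chordal length at least $1/C$, which proves (a).

For (b), $\hull(\Pi)$ passes within $\log(4/\diam_o\Lambda_\Pi)$ of $o$. By (a), each of its points is within $C$ of the horoball at a vertex of $\Pi$.
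\end{proof}

The \textit{depth} of a point is its distance from the complement of the interiors of the horoballs. Every midpoint has depth at most $\ell/2$.

\begin{lemma}\label{lemma-local}
Let $x\in\HH^3$ and $t>0$.
\begin{enumerate}[label=(\alph*)]
\item At most $C(t)$ edges have their midpoints within $t$ of $x$.
\item Suppose $x$ has depth at most $t$. If $\hull(\Pi)$ passes within $t$ of $x$, then $\Pi$ has an edge whose midpoint is within $C(t)$ of $x$. There are at most $C(t)$ such walls.
\item The midpoints of any two sides of a face are within $C$ of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $C(t)$ horoballs with disjoint interiors meet a ball of radius $t+\ell$, and an edge is determined by its ends. This proves (a).

In (b), Corollary~\ref{cor-convex}(a) gives an edge $e$ of $\Pi$ and a point of $\bar e$ within $t+C$ of $x$. This point has depth at most $2t+C$, so it is within $C(t)$ of $x_e$. The count follows from (a).

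For (c), use coordinates at a vertex $v$ of the face. All other horoballs have Euclidean diameter at most $1$, so the ends of any edge not at $v$ are at most $e^{\ell/2}$ apart in $\CC$. Hence the two sides of the face at $v$ give vertical lines at most $ke^{\ell/2}$ apart, and their midpoints are within $C$. Now go around the face.
\end{proof}

Next we describe the cusps.

\begin{lemma}\label{lemma-cusp}
Use coordinates at a vertex $v$, and let $z(i,j)\in\CC$ be the other end of the edge $(i,j)$.
\begin{enumerate}[label=(\alph*)]
\item If $n=|i-i'|+|j-j'|$, then $n/C-C\le|z(i,j)-z(i',j')|\le Cn$.
\item Every point of $\CC$ is within $C$ of some $z(i,j)$.
\item Let $P$ be a polyhedron at $v$. The union of the disks $D_F$, over the faces $F$ of $P$ not at $v$, is a subset of $\CC$ of diameter at most $C$. It contains every vertex of $P$ other than $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
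The upper bound in (a) was shown in the last proof. If the limit curve of a wall through $v$ contains $z\in\CC$, then the hull of that wall contains the point $(z,1)$, which has depth zero. So Lemma~\ref{lemma-local}(b) gives the following.
\begin{itemize}
\item[$(*)$] A Euclidean segment of length $s$ meets the limit curves of at most $C(s+1)$ walls through $v$.
\end{itemize}
The segment from $z(i,j)$ to $z(i',j')$ meets the limit curve of each black wall numbered between $i$ and $i'$, and of each white wall numbered between $j$ and $j'$. This gives the lower bound in (a).

Extend $z$ to a map $\mathbb R^2\to\CC$ that is affine on the triangles of a periodic subdivision of the grid. It is equivariant for the stabilizer of $v$, which acts on both planes as a lattice of translations. So it is a bounded distance from a linear isomorphism, and is therefore onto. The image of each triangle has diameter at most $C$, which proves (b).

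For (c), let $P$ lie between black walls $i$ and $i+1$ and between white walls $j$ and $j+1$. Let $F$ be a face of $P$ not at $v$, say a white one. By (W2), its wall lies strictly between white walls $j$ and $j+1$, so it does not pass through $v$. By Lemma~\ref{lemma-two-walls}(b) it meets at most one black wall through $v$, so it lies between black walls $i-1$ and $i+2$. Given $\xi\in\Lambda_F\cap\CC$, choose $z(i',j')$ within $C$ of $\xi$. If $i'>i+2$, then the segment between these points meets the limit curves of black walls $i+2,\dots,i'$. The other three directions are similar, so $(*)$ gives $|i-i'|+|j-j'|\le C$. Hence $|\xi-z(i,j)|\le C$. In particular $v\notin\Lambda_F$, and $D_F$ is the bounded disk that $\Lambda_F$ encloses. Finally, each vertex of $P$ other than $v$ lies on a face not at $v$, by Lemma~\ref{lemma-two-walls}(a).
\end{proof}

By (a), if two edges at $v$ are $n\ge1$ steps apart in the grid, then
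\begin{equation}\label{eq-cusp}
|d(x_e,x_{e'})-2\log n|\le C.
\end{equation}
We can now compare distance with resistance.

\begin{proposition}\label{prop-resistance}
If $e$ and $e'$ are edges of a polyhedron $P$, then
\[ C^{-1}\bigl(1+\Res(c_e,c_{e'})\bigr)\le 1+d(x_e,x_{e'})\le C\bigl(1+\Res(c_e,c_{e'})\bigr). \]
\end{proposition}

\begin{proof}
Identify $P$ with the diagram, so that $a=c_e$ is an end of $e$ and $b=c_{e'}$ is an end of $e'$. If $a=b$, the statement follows from Lemma~\ref{lemma-local}(c). Assume $a\ne b$.

For the second inequality, let $\sigma$ be the geodesic segment from $x_e$ to $x_{e'}$. We may assume that its length $s$ is at least $1$. Choose an edge $e(v)$ of $P$ at each vertex $v$ of $P$, with $e(a)=e$ and $e(b)=e'$. Let $\phi(v)\in[0,s]$ be the position of the point of $\sigma$ nearest to $x_{e(v)}$. Let $o_0,o_1,\dots$ be the points of $\sigma$ at integer positions. If $v$ and $w$ are adjacent, then $x_{e(v)}$ and $x_{e(w)}$ are within $C$, by Lemma~\ref{lemma-local}(c). Projection to a geodesic contracts exponentially, so
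\[ |\phi(v)-\phi(w)|\le Ce^{-d(x_{e(v)},\sigma)}\le C\max_j r_{o_j}(v). \]
By Lemma~\ref{lemma-packing}(a), $E(\phi)\le Cs$. Since $\phi(b)-\phi(a)=s$, we get $\Res(a,b)\ge s/C$.

For the first inequality, put $t=d(H_a,H_b)$. Choose coordinates in which $a=0$ and $b=\infty$, the horoball $H_a$ has diameter $1$, and $\partial H_b$ has height $e^t$. Apply Lemma~\ref{lemma-cusp}(c) at $a$ and at $b$. It shows that $|t-d(x_e,x_{e'})|\le C$. It also shows that if a face $F$ is at neither $a$ nor $b$, then
\[ D_F\subset\{1/C\le|z|\le Ce^t\}. \]
Let $p_F$ be the probability that a uniformly random Euclidean ray from $0$ to $\infty$, including its ends, meets $D_F$. For a face as above, the ray then meets $\Lambda_F$. So $p_F\le C\diam_{o_j}\Lambda_F$ for some integer $j\in[0,t]$, where now $o_j=(0,e^j)$.

For any $o$ we have $\sum_F(\diam_o\Lambda_F)^2\le C$. Indeed, the walls of the black faces of $P$ all bound one chamber, and each vertex lies on at most two of them. So the bound for the black faces follows from Corollary~\ref{cor-convex}(b) and Lemma~\ref{lemma-packing}(a), and the white faces are the same. At most eight faces are at $a$ or $b$. Therefore
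\[ \sum_F p_F^2\le C(t+1). \]

By Lemma~\ref{lemma-disks}, the disks $D_F$ cover each ray. For almost every ray, two disks have a common point on the ray only if their faces share an edge, or are both at $a$, or are both at $b$. So the faces whose disks meet such a ray form a connected subset of the diagram containing $a$ and $b$. Let $\phi$ be any function on the crossings, and let $\osc_F\phi$ be its maximum minus its minimum on $F$. Averaging over rays gives
\[ |\phi(a)-\phi(b)|\le\sum_Fp_F\osc_F\phi\le\Bigl(\sum_Fp_F^2\Bigr)^{1/2}\bigl(2kE(\phi)\bigr)^{1/2}. \]
Thus $\Res(a,b)\le C(t+1)$.
\end{proof}

For edges $e$ and $e'$, let $\Sep(e,e')$ be the set of walls that have $e$ in one closed side and $e'$ in the other. For such a wall, $x_e$ lies in the convex hull of one of its disks and $x_{e'}$ lies in the convex hull of the other. So every path from $x_e$ to $x_{e'}$ meets the hull of the wall. By Lemma~\ref{lemma-local}(b),
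\begin{equation}\label{eq-sep}
|\Sep(e,e')|\le C(t)\quad\text{whenever } d(x_e,x_{e'})\le t.
\end{equation}

\begin{lemma}\label{lemma-gallery}
Suppose the hull of each wall in $\Sep(e,e')$ passes within $t$ of $x_e$ or of $x_{e'}$. Then $\rho(e,e')\le C(t)\bigl(1+d(x_e,x_{e'})\bigr)$.
\end{lemma}

\begin{proof}
Take a shortest gallery $P_0,\dots,P_n$ from a polyhedron containing $e$ to one containing $e'$. Let $F_i$ be the face between $P_{i-1}$ and $P_i$, and let $\Pi_i$ be its wall. These walls are distinct and lie in $\Sep(e,e')$. By Lemma~\ref{lemma-local}(b), $n\le C(t)$, and each $\Pi_i$ has an edge $f_i$ whose midpoint is within $C(t)$ of $x_e$ or $x_{e'}$.

Fix $i$, and say the midpoint of $f_i$ is near $x_e$. Each edge of $\Pi_i$ between $F_i$ and $f_i$ lies on a second wall, which has $P_i$ and $f_i$ on opposite sides. These walls are distinct. Each one either separates $P_i$ from $P_0$ or belongs to $\Sep(e,f_i)$. By \eqref{eq-sep} there are at most $C(t)$ of them. By Lemma~\ref{lemma-local}(c), the midpoints of the sides of $F_i$ are therefore within $C(t)$ of $x_e$.

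Choose a side $e_i$ of each $F_i$, and put $e_0=e$ and $e_{n+1}=e'$. Then $e_i$ and $e_{i+1}$ lie in $P_i$, and their midpoints are within $d(x_e,x_{e'})+C(t)$. Apply Proposition~\ref{prop-resistance} to each of these $n+1$ pairs.
\end{proof}

\begin{proof}[Proof of the distance formula in Theorem \ref{thm-model}]
Statement (ii) of Theorem~\ref{thm-main} is Proposition~\ref{prop-resistance}. The upper bound in (i) holds for each arc of the model graph, by Proposition~\ref{prop-resistance} and \eqref{eq-cusp}, so it holds in general.

We turn to the lower bound. By Lemmas~\ref{lemma-cusp}(b) and~\ref{lemma-local}(b), there is a constant $t_0=t_0(k,\ell)$ with two properties. Each point of a horosphere $\partial H_v$ is within $t_0$ of the midpoint of an edge at $v$. Each point of depth zero in the hull of a wall is within $t_0$ of some midpoint. Let $Y$ be the closed $t_0$-neighborhood of the set of midpoints.

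Subdivide the geodesic from $x_e$ to $x_{e'}$ as follows. Put $y_0=x_e$. Let $y_{s+1}$ be the first point of $Y$ at distance at least $1$ beyond $y_s$, or $x_{e'}$ if there is none. This gives at most $d(x_e,x_{e'})+1$ pieces. Choose edges $e_s$ with midpoints within $t_0$ of $y_s$, starting with $e$ and ending with $e'$. It suffices to show that
\begin{equation}\label{eq-piece}
\rho(e_s,e_{s+1})\le C\bigl(1+d(y_s,y_{s+1})\bigr).
\end{equation}
Let $J$ be the open interval that remains of $[y_s,y_{s+1}]$ after its first unit is removed. It misses $Y$, so it misses every horosphere.

Suppose $J$ is empty or lies outside the horoballs. Then it misses the hull of every wall. So the broken geodesic through $x_{e_s}$, $y_s$, $y_{s+1}$ and $x_{e_{s+1}}$ meets hulls only within $t_0+1$ of its ends. Lemma~\ref{lemma-gallery} gives \eqref{eq-piece}.

Otherwise $J$ lies in some $H_v$. Its ends are within $t_0+1$ of $x_{e_s}$ and $x_{e_{s+1}}$, so they have depth at most $C$. Hence they are within $C$ of the midpoints of edges $f$ and $f'$ at $v$. Lemma~\ref{lemma-gallery} bounds $\rho(e_s,f)$ and $\rho(f',e_{s+1})$ by $C$, and \eqref{eq-cusp} bounds $\rho(f,f')$ by $C+d(y_s,y_{s+1})$. This proves \eqref{eq-piece}.
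\end{proof}

The remaining assertions of Theorem~\ref{thm-model} are proved in Section~\ref{section-apps}.

\section{Proof of Proposition \ref{prop-arcs}}\label{section-arcs}

Suppose $\pi(L)$ has type $(k,N)$. In this section $\ell$ is the length of a longest edge, and $c_0$ is its crossing. The idea is that a very long edge must run alongside other edges in each of its four faces, and these alongside further edges, in the pattern of a branching tree. The diagram grows too slowly to hold this tree without repetition, and the repetitions violate the Margulis lemma.

For $0\le j\le N$, let $A_j$ be the set of crossings within distance $kj$ of $c_0$. An edge $e$ \textit{lies over} $A_j$ if $c_e\in A_j$. Call a face \textit{central} if all its sides lie over $A_N$. Write $d_{vw}=d(H_v,H_w)$, and consider these numbers when $v$ and $w$ are the ends of an edge over $A_N$ or two vertices of a central face. They take at most $B$ values, where $B$ depends only on $k$ and $N$.

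Let $Q\ge100$ be an integer, to be chosen below in terms of $k$ and $N$. By Dirichlet's approximation theorem, there is an integer $q$ with $1\le q\le Q^B$ such that each $qd_{vw}/\ell$ is within $1/Q$ of an integer. Put $\eta=\ell/(2q)$. Then
\begin{equation}\label{eq-dirichlet}
\text{each of these numbers $d_{vw}$ is within $2\eta/Q$ of $2\eta\ZZ$.}
\end{equation}
We will reach a contradiction if $\eta$ is large enough in terms of $k$, $N$ and $Q$. Since $\ell\le2Q^B\eta$, this proves the proposition. So assume from now on that $\eta$ is large.

Orient the edges over $A_N$ in a $\Gamma$-invariant way. If $e$ runs from $v$ to $w$, a \textit{mark} on $e$ is a point $x\in\bar e$ with $\beta_v(x)\in(\ZZ+\frac12)\eta$. Marks on different edges are regarded as different. By \eqref{eq-dirichlet}, $\beta_w(x)$ is within $2\eta/Q$ of $(\ZZ+\frac12)\eta$. Call the mark \textit{inner} if it lies outside $H_v\cup H_w$. An inner mark is at least $\eta/3$ from both horoballs, and any other mark is at least $\eta/3$ deep in one of them. Each edge has at most $2q$ inner marks, and an edge over $c_0$ has exactly $2q$.

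\begin{lemma}\label{lemma-steps}
The marks on the sides of each central face can be paired off, $\Gamma$-equivariantly, so that paired marks $x\in\bar e$ and $x'\in\bar e'$ satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item We have $e\ne e'$ and $d(x,x')\le5\eta/Q$.
\item As seen from $x$, the two ends of $e'$ are within chordal distance $2e^{-\eta/3}$ of the two ends of $e$. In particular, $\bar e'$ passes within $1$ of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a mark on a side with ends $v$ and $w$, and let $u$ be another vertex of the face. At the foot of the perpendicular from $u$ to this side, $\beta_v$ takes the value $\frac12(d_{vw}+d_{vu}-d_{wu})$. This is within $3\eta/Q$ of $\eta\ZZ$, so the foot is at least $\eta/3$ from $x$. Hence, as seen from $x$, every vertex of the face is within $2e^{-\eta/3}$ of $v$ or of $w$. This divides the vertices into two clusters.

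A side with both ends in one cluster stays more than $\eta/4$ from $x$. Consider a side from $u$ near $v$ to $u'$ near $w$. It passes within $o(1)$ of $x$ as $\eta\to\infty$, and \eqref{eq-busemann} gives
\[ \beta_u(x)=d_{uw}-\beta_w(x)+o(1),\qquad \beta_{u'}(x)=d_{vu'}-\beta_v(x)+o(1). \]
Both numbers are within $4\eta/Q+o(1)$ of $(\ZZ+\frac12)\eta$. So this side has a mark within $5\eta/Q$ of $x$, and no other mark within $\eta/4$ of $x$.

It follows that being within $\eta/4$ is an equivalence relation on the marks of the face. Each class has one mark on each side that joins the two clusters, and the number of such sides is even. Pair off each class in one face from each $\Gamma$-orbit, and translate by $\Gamma$.
\end{proof}

Passing from a mark to its partner in a face is a \textit{step}. A \textit{black move} is one step across a black face. A \textit{white move} is two consecutive steps across distinct white faces. Let $\widetilde G$ be the graph whose nodes are the inner marks, with an arc for each move between inner marks.

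\begin{lemma}\label{lemma-degree}
If $j<N$, then each inner mark over $A_j$ has degree at least $3$ in $\widetilde G$, and its neighbors lie over $A_{j+1}$.
\end{lemma}

\begin{proof}
Let $x$ be an inner mark on $e$. Two crossings of one region are within $k/2$ in the diagram. So there is a move from $x$ starting across each of the four faces at $e$, and it ends over $A_{j+1}$. Suppose a move ends at a mark that is not inner. That mark is at least $\eta/3$ deep in $H_u$ for an end $u$ of its edge, so $x$ is in the interior of $H_u$. This determines $u$, and $u$ is not an end of $e$. So $u$ lies on only one of the two walls through $e$, and on only one side of $e$ in that wall. Thus at most one of the four moves ends at a mark that is not inner.
\end{proof}

\begin{lemma}\label{lemma-forest}
The graph $\widetilde G$ is a forest.
\end{lemma}

\begin{proof}
Suppose it has a cycle. Divide the cycle into maximal \textit{runs} of moves of one color. A run travels through the tree of faces of one wall without backtracking, so both colors occur.

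Now follow the cycle in the tree $T$. A black run stays at the midpoint of one arc of $T$. A white run crosses at least two faces, so it traces a geodesic of length at least $2$ between midpoints of arcs. These geodesics form a closed path in a tree. So two consecutive ones overlap in more than half an arc. Let $\Pi$ be the wall of the black run between them, and let $W\ne W'$ be their walls. The overlap means that, going away from $\Pi$, the first steps of the two white runs end on the same black wall $\Pi'$.

By Lemma~\ref{lemma-two-walls}(c) and (b), the walls $\Pi$, $\Pi'$, $W$ and $W'$ pass through a common vertex $u$. In the grid at $u$, the black run goes through the edges $(i,j),(i,j+1),\dots,(i,j')$, in one order or the other, with $j<j'$. The two adjacent white steps reach $(i',j)$ and $(i',j')$, where $i'=i\pm1$. If $i'=i+1$, consider $(i,j'-1)$ and $(i+1,j')$, which are both one step from the mark on $(i,j')$. If $i'=i-1$, consider $(i-1,j)$ and $(i,j+1)$, which are both one step from the mark on $(i,j)$.

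In either case, \eqref{eq-meridian} shows that two edges related by the meridian at $u$ pass within $1$ of an inner mark $x$ on an edge at $u$. In coordinates at $u$, they are vertical lines at Euclidean distance $1$, while $x$ has height at most $e^{-\eta/3}$. This is impossible for large $\eta$.
\end{proof}

We also need a standard fact about graphs.

\begin{lemma}\label{lemma-loops}
Suppose a finite graph has $n$ nodes and more than $9n/8$ arcs, and let $r$ be an integer with $(9/8)^r>n$. Then there are two loops of length at most $2r+1$, based at a common node, that generate a free group of rank two.
\end{lemma}

\begin{proof}
Suppose every connected subgraph of radius at most $r$ has no more arcs than nodes. Among the balls $B_s$ about any node, there is one with $s<r$ and $|B_{s+1}|\le\frac98|B_s|$. The arcs that touch $B_s$ lie in the subgraph spanned by $B_{s+1}$, so there are at most $\frac98|B_s|$ of them. Delete $B_s$ and these arcs, and repeat in the remaining graph. This shows that there are at most $9n/8$ arcs, a contradiction. So some connected subgraph of radius at most $r$ has two arcs outside a breadth-first spanning tree. They give the two loops.
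\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-arcs}]
The torsion-free group $\Gamma$ acts freely on $\widetilde G$. By Lemma~\ref{lemma-forest}, the fundamental group of each component of $G=\widetilde G/\Gamma$ injects into $\Gamma$.

Let $n_j$ be the number of nodes of $G$ over $A_j$. Then $n_0=2q$ and $n_N\le2q|A_N|<(4/3)^Nn_0$. So $n_{j+1}<\frac43n_j$ for some $j<N$. By Lemma~\ref{lemma-degree}, the part of $G$ over $A_{j+1}$ has at least $\frac32n_j>\frac98n_{j+1}$ arcs. It has at most $2Q^B(4/3)^N$ nodes. Let $r$ be the least integer for which $(9/8)^r$ exceeds this number. Since $r$ grows logarithmically in $Q$, we can fix $Q=Q(k,N)$ so that
\[ 5(8r+4)/Q\le1/1000. \]

Take the two loops given by Lemma~\ref{lemma-loops}, and lift their base point to a mark $x$ on an edge $e$. Let $g,h\in\Gamma$ be the elements obtained by going around each loop twice. They generate a free group of rank two. The path from $x$ to $gx$ consists of at most $8r+4$ steps, so it stays within $\eta/1000$ of $x$. Moving the viewpoint a distance $s$ changes chordal distances by a factor of at most $e^s$. So by Lemma~\ref{lemma-steps}(b), as seen from $x$, the ends of $ge$ are within
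\[ (8r+4)\cdot2e^{-\eta/3+\eta/1000}\le e^{-\eta/4} \]
of the ends of $e$. Going around a loop once may exchange the two ends, but going around twice does not. Hence $g$ moves each end of $e$ by at most $e^{-\eta/4}$. The same holds for $h$.

Choose coordinates in which $e$ has ends $0$ and $\infty$ and $x=(0,1)$. Then each of $g$ and $h$ is the product of a matrix within $O(e^{-\eta/4})$ of the identity and a diagonal matrix of norm $O(e^{\eta/1000})$. Diagonal matrices commute, so $[g,h]$ and $[g^2,h]$ are within $O(e^{-\eta/5})$ of the identity. For large $\eta$, the Margulis lemma says that these two commutators generate a virtually nilpotent group. But they generate a free group of rank two. This contradiction bounds $\eta$, and hence $\ell$.
\end{proof}

Theorem~\ref{thm-main} now follows from Proposition~\ref{prop-arcs} and Section~\ref{section-model}.

\section{Applications and Further Directions}\label{section-apps}

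We prove the three statements of Corollary~\ref{cor-main} with constants depending only on $k$ and a bound $\ell$ for the lengths of the edges. This finishes the proof of Theorem~\ref{thm-model}. Together with Proposition~\ref{prop-arcs}, it also proves the corollary. We keep the notation of Section~\ref{section-model}.

\begin{proof}[Proof of Corollary \ref{cor-main}(i)]
Let $\Pi$ be a wall. Replace each of its faces by a regular ideal polygon, and glue these so that the midpoints of their sides match. The result is a copy of $\HH^2$, with horodisks at the vertices that are tangent at these midpoints. Consecutive edges at a vertex cut off a horocyclic arc of length between $1$ and $2$.

Define $\psi\colon\HH^2\to\hull(\Pi)$ as follows. Send a point outside the horodisks to $x_e$, where $e$ is a side of its face. Send a point at depth $t$ in the horodisk at $v$ to the point of $\bar e$ at depth $t$ in $H_v$, where $e$ is a side of its face that ends at $v$. By Lemma~\ref{lemma-cusp}(a), $\psi$ changes distances within each horodisk by at most $C$. Together with Lemma~\ref{lemma-local}(c), this shows that $d(\psi(p),\psi(p'))\le Cd(p,p')+C$ for all $p$ and $p'$.

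Next, if $d(\psi(p),\psi(p'))\le t$, then $d(p,p')\le C(t)$. We have just seen this when $p$ and $p'$ lie in one horodisk. Otherwise both images have depth at most $t+\ell$. So $p$ and $p'$ are within $C(t)$ of the midpoints in $\HH^2$ of edges $e$ and $e'$ with $d(x_e,x_{e'})\le C(t)$. By \eqref{eq-sep}, at most $C(t)$ edges of $\Pi$ lie between $e$ and $e'$, which gives the claim.

By Corollary~\ref{cor-convex}(a), each point of the convex set $\hull(\Pi)$ is within $C$ of the image of $\psi$. Subdividing the geodesic from $\psi(p)$ to $\psi(p')$ into pieces of length at most $1$ therefore gives $d(p,p')\le Cd(\psi(p),\psi(p'))+C$. So $\psi$ is a quasi-isometric embedding with uniform constants. Its boundary map is a uniformly quasi-M\"obius homeomorphism from a round circle onto $\Lambda_\Pi$ \cite{bs}. Hence $\Lambda_\Pi$ satisfies Ahlfors' cross-ratio condition with a uniform constant, and is a $K$-quasicircle \cite{ahlfors}.
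\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}(ii)]
Let $\gamma\in\Gamma$ be loxodromic, with axis $\alpha$ and translation length $\varepsilon$. We claim that $\alpha$ meets the hull of a wall. Suppose not, and join a midpoint $x_e$ to $\alpha$ by a segment. By Lemma~\ref{lemma-local}(b), the segment meets only finitely many hulls. The path from $x_e$ to $\gamma^nx_e$ along this segment, the axis, and the translated segment shows that $|\Sep(e,\gamma^ne)|$ is bounded independently of $n$. By (W3), a polyhedron containing $e$ then has a finite orbit under $\gamma$, which is impossible.

So $\alpha$ meets a hull. Either it does so at depth zero, or it crosses a horosphere. In both cases it passes within $t_0$ of a midpoint $x_e$. The edges $\gamma^ne$ with $0\le n\le1/\varepsilon$ are distinct, and their midpoints lie in a ball of radius $t_0+1$. By Lemma~\ref{lemma-local}(a), $1/\varepsilon\le C$.
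\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}(iii)]
The stabilizer of a vertex acts by translations both on its grid and on $\CC$. Let $\lambda\colon\mathbb R^2\to\CC$ be the linear map that intertwines the two actions. Apply Lemma~\ref{lemma-cusp}(a) to large multiples of a translation vector $u$ of the grid. This gives $|u|/C\le|\lambda(u)|\le C|u|$. The directions of these vectors are dense, so $\lambda$ is $C$-bilipschitz. It descends to the required map of tori.
\end{proof}

A component of $L$ that passes over $n$ crossings has $2n$ squares in its cusp. So its cusp torus has area comparable to $n$, however large the other components are.

Our results do not cover all hyperbolic alternating links, and we have not computed the constants. The growth condition is used only in Section~\ref{section-arcs}. The polyhedral condition enters through Lemma~\ref{lemma-two-walls}, which fails when there are bigons or essential Conway spheres, because two walls may then share many vertices. We expect that a bounded version of that lemma would suffice for such diagrams. Large regions are a more serious matter. They can produce short geodesics, so a model for all alternating links must include Margulis tubes. It is natural to guess that these correspond to pairs of regions with large electrical conductance between them.

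Finally, it would be interesting to have a model in the settings of \cite{small18, hp, ac}. Lemma~\ref{lemma-strips} uses only that the checkerboard surfaces are quasi-Fuchsian and meet a meridian once. For links in thickened surfaces and handlebodies, the new task is to account for the totally geodesic boundary in Proposition~\ref{prop-resistance}.

\end{document}
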